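\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[Affine Pieri and Littlewood-Richardson Rules]
{Affine Pieri and Littlewood-Richardson Rules of Arbitrary Weight for Periodic Macdonald Spherical Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The periodic Macdonald spherical functions attached to an affine Lie algebra span a $t$-deformation of its fusion ring. Van Diejen, Emsiz and Zurri\'an found a Pieri rule in this ring for minuscule and quasi-minuscule weights. We prove a Pieri rule for every dominant weight and every positive level. It is a sum over walks inside the Weyl alcove, whose weights are explicit products that are nonnegative for $0\leq t<1$. A signed variant gives all structure constants and shows that they lie in $\mathbb{Z}[t]$. Outside type $A$ the signs cannot be avoided. Both rules extend to type $\widehat{BC}_n$.
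\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Products of Hall-Littlewood polynomials are governed by the Hall polynomials \cite[Chapters II, III]{mac95}. For the Macdonald spherical functions of an arbitrary root system, the corresponding structure constants are sums over folded galleries, with weights that are products of factors $t$ and $1-t$ \cite{sch,ram}. Similar formulas exist for the Macdonald polynomials and their products \cite{ry,yip}.

When the Macdonald spherical functions $M_\lambda$ are restricted to a finite set of Bethe roots, depending on a level $c$, one obtains a deformation of the Wess-Zumino-Witten fusion ring. Much less is known about its structure constants. For $\widehat{\mathfrak{sl}}(n)_c$ there are Pieri rules \cite{d06,kor} and an algorithm based on the Hall polynomials \cite[Section 7]{kor}. For an affine Lie algebra not of type $\widehat{BC}_n$ and $c>1$, van Diejen, Emsiz and Zurri\'an \cite[Theorem 2.4]{dez} expanded the product of $M_\lambda$ with the orbit sum $\mathrm{m}_\omega$ of a minuscule or quasi-minuscule weight. In the minuscule case their rule has the form
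\begin{equation}\label{old}
\mathrm{m}_\omega M_\lambda=\sum_{\nu\in W_0\omega,\ \lambda+\nu\in P_c}V_{\lambda,\nu}(t)M_{\lambda+\nu},
\end{equation}
where $P_c$ is the set of weights in the alcove of level $c$ and $V_{\lambda,\nu}(t)$ is a ratio of Poincar\'e series. In type $E_8$, for example, their theorem covers one of the eight fundamental weights. The other structure constants are described indirectly, as coefficients of a conjugated difference operator \cite[Section 9]{dez}. The recent orthogonality relation of van Diejen and Emsiz \cite[Theorem 3.4]{de26} also expresses them as sums over the Bethe roots, but these roots are not known in closed form. In type $\widehat{BC}_n$, Pieri rules can be found in \cite{dez18,d20}.

The aim of this paper is to lift the restriction on the weight. We obtain the following results for all $c\geq1$.
\begin{enumerate}
\item Eq. \eqref{old} extends to every dominant weight $\omega$ (Theorem \ref{pieri}). The orbit sum is replaced by a polynomial $E_\omega=\mathrm{m}_\omega+\text{lower terms}$, and the step from $\lambda$ to $\lambda+\nu$ by a walk inside the alcove. The $E_\omega$ form a basis of the invariant polynomials, and there are no cancellations for $0\leq t<1$.
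\item Every structure constant is a finite sum over labeled walks inside the alcove, with terms of the form $\pm t^a(1-t)^b$ (Theorem \ref{LR}).
\item Outside type $A$, some structure constants are negative for parameters in $(0,1)$ (Theorem \ref{neg}). So the subtraction-free rule of \cite{sch,ram} has no counterpart valid at all levels.
\item The first two results hold for the five-parameter family of type $\widehat{BC}_n$ as well (Theorem \ref{BC}).
\end{enumerate}
We do not decide whether the structure constants are nonnegative for $0<t<1$ in type $A_n^{(1)}$, or in type $C_n^{(1)}$ with equal parameters. The rule in (2) still has signs at $t=0$.

The walks are adapted from \cite{sch,ram,ry,yip}. In particular, up to conventions, the sum defining $E_\omega$ is the Ram-Yip formula for a Macdonald polynomial at $q=1$; we will not need this identification. The proofs rest on an exchange relation modeled on the intertwiners of the double affine Hecke algebra at $q=1$ (cf. \cite{mac03,dez24}, and \cite{cgw} for related relations in type $A$). We verify it directly by a computation in rank one.

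The paper is arranged as follows. The Pieri rule is stated in Section \ref{sec2} and the results on the structure constants in Section \ref{sec3}. The exchange relation is derived in Section \ref{sec4}. Sections \ref{sec5}--\ref{sec7} contain the proofs of the theorems, and Section \ref{sec8} treats type $\widehat{BC}_n$.

\section{Affine Pieri rule}\label{sec2}

\subsection{Macdonald spherical functions}
Our notation mostly agrees with \cite{dez}. Let $R_0$ be an irreducible reduced crystallographic root system spanning a Euclidean space $V$. It has positive roots $R_0^+$, simple roots $\alpha_1,\dots,\alpha_n$, highest root $\varphi$, highest short root $\vartheta$, Weyl group $W_0$, weight lattice $P$ and dominant cone $P^+$. Fix $W_0$-invariant parameters $t_\alpha\in(-1,1)$. A \emph{monomial} is a product of nonnegative integral powers of these parameters. We write $[\,\cdot\,]$ for $1$ or $0$ according as the enclosed statement is true or false.

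Elements of the group algebra $\mathbb{C}[P]$ are viewed as functions of $\xi\in V$ through $e^\kappa(\xi)=e^{i\langle\kappa,\xi\rangle}$. For $\lambda\in P^+$ put
\begin{equation}\label{M}
\mathrm{m}_\lambda:=\sum_{\nu\in W_0\lambda}e^\nu,\qquad
M_\lambda:=\sum_{w\in W_0}w(Ce^\lambda),\qquad
C:=\prod_{\alpha\in R_0^+}\frac{1-t_\alpha e^{-\alpha}}{1-e^{-\alpha}} .
\end{equation}

\subsection{The affine Weyl group and the periodic basis}
We make one of two choices:
\[
\alpha_0:=-\varphi,\quad m_\alpha:=\langle\varphi,\varphi\rangle/\langle\alpha,\alpha\rangle,
\qquad\text{or}\qquad \alpha_0:=-\vartheta,\quad m_\alpha:=1 .
\]
The first corresponds to an untwisted affine Lie algebra $\hat{\mathfrak g}$. The second, when it is different, corresponds to a twisted one. Put $\hat\alpha:=\alpha^\vee/m_\alpha$ and fix an integer $c\geq1$.

The affine root system $R$ consists of the affine functions $a=\alpha^\vee+m_\alpha rc$ on $V$ ($\alpha\in R_0$, $r\in\mathbb Z$). We write $a':=\alpha^\vee$, $t_a:=t_\alpha$ and $s_a(p):=p-a(p)\alpha$. The simple roots are $a_j:=\alpha_j^\vee+c[j=0]$ for $0\leq j\leq n$, and we abbreviate $s_j:=s_{a_j}$, $t_j:=t_{a_j}$. The $s_j$ generate the affine Weyl group $W$, which acts on $R$ by $ua:=a\circ u^{-1}$. Let
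\[
A_c:=\{p\in V\mid a_j(p)\geq0,\ 0\leq j\leq n\},\qquad P_c:=P\cap A_c .
\]
For $u\in W$ let $R(u):=\{a\in R\mid a>0,\ ua<0\}$ and
\[
t_u:=\prod_{a\in R(u)}t_a,\qquad \bar t_u:=\prod_{a\in R(u)}t_a^{\sign(a')} .
\]
For a finite subgroup $G\subset W$ put $G(t):=\sum_{u\in G}t_u$. The stabilizers of $\lambda$ in $W$ and $W_0$ are denoted by $W_\lambda$ and $W_{0;\lambda}$. Finally, $\Sigma\supset W$ is the group generated by $W_0$ and the translations $\tau_\kappa$ ($\kappa\in P$), and $x'\in W_0$ is the linear part of $x\in\Sigma$.

The set of \emph{nodes} $\mathcal P_c$ consists of the solutions $\xi\in V$ of
\[
c\xi+\sum_{\alpha\in R_0^+}\hat\alpha\int_0^{\langle\xi,\alpha\rangle}\frac{(1-t_\alpha^2)\,dy}{1-2t_\alpha\cos y+t_\alpha^2}
=2\pi\mu+\pi\sum_{\alpha\in R_0^+}\hat\alpha ,
\]
where $\mu$ runs over the dominant weights of the root system $\{\hat\alpha\}$ with $\langle\mu,\varphi\rangle\leq c$. By \cite[Lemma 6.2, Proposition 7.1]{dez} there are $|P_c|$ nodes. They satisfy $0<\langle\xi,\alpha\rangle<2\pi$ for $\alpha\in R_0^+$, and they are analytic in $t_\alpha\in(-1,1)$. The restrictions of the $M_\lambda$ ($\lambda\in P_c$) to $\mathcal P_c$ are the \emph{periodic Macdonald spherical functions}. They form a basis of the functions on $\mathcal P_c$ \cite[Theorem 2.2]{dez}; for vanishing parameters see Remark \ref{basis}. The standing assumption $c>1$ of \cite{dez} is used only in Section 8 of that paper, on which we do not rely.

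\subsection{Walks}
The connected components of the complement of the hyperplanes $\alpha^\vee=m$ ($\alpha\in R_0$, $m\in\mathbb Z$) will be called \emph{cells}. They are permuted by $\Sigma$, and $A_c$ is tiled by cells. Let $\Delta_+$ be the cell on which $0<\alpha^\vee<1$ for all $\alpha\in R_0^+$. For $\kappa\in P$, let $d(\kappa)$ count the hyperplanes that strictly separate $0$ from $\kappa$.

Given $\omega\in P^+$, let $w_\omega$ be the longest element of $W_{0;\omega}$. The cells $w_\omega\Delta_+$ and $\omega-\Delta_+$ are separated by exactly the $d=d(\omega)$ hyperplanes $\beta^\vee=m$ with $\beta\in R_0^+$ and $0<m<\langle\omega,\beta^\vee\rangle$. Fix a sequence of adjacent cells
\[
\Delta_0=w_\omega\Delta_+,\ \Delta_1,\ \dots,\ \Delta_d=\omega-\Delta_+ .
\]
Let $H_k$ be the hyperplane between $\Delta_{k-1}$ and $\Delta_k$, let $\beta_k\in R_0^+$ be its root, and let $r_k\in\Sigma$ be the reflection in $H_k$. Notice that $\beta_k^\vee$ increases from $\Delta_{k-1}$ to $\Delta_k$.

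A \emph{walk of type $\omega$} is a sequence $\mathbf x=(x_0,\dots,x_d)$ in $\Sigma$ in which each step is either a \emph{crossing} $x_k=x_{k-1}$ or a \emph{fold} $x_k=x_{k-1}r_k$. It visits the cells $x_k\Delta_k$, starting at the weight $x_0(0)$ and ending at the weight $x_d(\omega)$. A crossing passes through the hyperplane $x_{k-1}H_k$, whereas a fold stays in the same cell.

For $\beta\in R_0^+$ write $m_\beta\beta=\sum_{j=1}^nk_jm_{\alpha_j}\alpha_j$ and put $y_\beta:=\prod_{j=1}^nt_j^{k_j}$. For $w\in W_0$ define
\begin{equation}\label{F}
F_\beta(w):=\frac{1-t_\beta}{1-y_\beta}\cdot y_\beta^{[w\beta>0]}\Bigl(\frac{t_w}{t_\beta\,t_{ws_\beta}}\Bigr)^{1/2}.
\end{equation}
The factor after the dot is a monomial (Lemma \ref{series}). Hence $F_\beta(w)$ is regular for $t_\alpha\in(-1,1)$ and nonnegative for $t_\alpha\in[0,1)$. Summing over all walks of type $\omega$ with $x_0=w$, we set
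\begin{equation}\label{g}
g_w:=\sum_{\mathbf x,\ x_0=w}\ \prod_{\text{folds }k}F_{\beta_k}(x_{k-1}')\ e^{x_d(\omega)} .
\end{equation}

\begin{theorem}[Multipliers]\label{mult}
The polynomial $g_w$ depends on $w$ only through $w\omega$. The sum
\[
E_\omega:=\sum_{w\in W_0/W_{0;\omega}}g_w
\]
equals $\mathrm m_\omega$ plus a linear combination of the $\mathrm m_\kappa$ with $d(\kappa)<d(\omega)$. In particular, the $E_\omega$ $(\omega\in P^+)$ form a basis of $\mathbb C[P]^{W_0}$.
\end{theorem}

Let $\lambda\in P_c$. We call $\nu\in W_0\omega$ \emph{inward} at $\lambda$ if $\langle\nu,\alpha_j\rangle\geq0$ whenever $a_j(\lambda)=0$. In that case put
\[
V_{\lambda,\nu}(t):=W_\lambda(t)/W_{\lambda,\nu}(t),\qquad W_{\lambda,\nu}:=\{u\in W_\lambda\mid u'\nu=\nu\}.
\]
Choose any cell in $A_c$ whose closure contains $\lambda+\epsilon\nu$ for all small $\epsilon\geq0$. It has the form $\lambda+w\Delta_0$ with $w\omega=\nu$. Let $\Gamma(\lambda,\nu)$ be the set of walks of type $\omega$ with $x_0=\tau_\lambda w$ all of whose cells lie in $A_c$. The weight $\wt(\mathbf x)$ of such a walk is the product, over its folds $k$, of
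\[
\begin{cases}
\dfrac{1-t_{\beta_k}y_{\beta_k}}{1-y_{\beta_k}}&\text{if $x_{k-1}H_k$ is a wall of $A_c$},\\[2ex]
F_{\beta_k}(x_{k-1}')&\text{otherwise}.
\end{cases}
\]

\begin{theorem}[Affine Pieri Rule]\label{pieri}
For all $c\geq1$, $\lambda\in P_c$ and $\omega\in P^+$, one has on $\mathcal P_c$ that
\begin{equation}\label{pieri:eq}
E_\omega M_\lambda=\sum_{\substack{\nu\in W_0\omega\\ \textup{inward at }\lambda}}V_{\lambda,\nu}(t)\sum_{\mathbf x\in\Gamma(\lambda,\nu)}\wt(\mathbf x)\,M_{x_d(\omega)} .
\end{equation}
Every endpoint $x_d(\omega)$ lies in $P_c$, and every coefficient $V_{\lambda,\nu}(t)\wt(\mathbf x)$ is nonnegative for $t_\alpha\in[0,1)$.
\end{theorem}

If $\omega$ is minuscule then $d=0$, and this is Eq. \eqref{old}. If $\omega=\vartheta$ then $d=1$ and $E_\vartheta-\mathrm m_\vartheta$ is a constant. These are the two cases treated in \cite[Theorem 2.4]{dez}.

\begin{remark}\label{basis}
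Invariant polynomials separate the nodes, and $M_0=W_0(t)\neq0$. So Eq. \eqref{pieri:eq} at $\lambda=0$ shows that the $M_\nu$ ($\nu\in P_c$) span the functions on $\mathcal P_c$. The basis property therefore persists when some $t_\alpha$ vanish.
\end{remark}

\section{Affine Littlewood-Richardson rule and fusion rules}\label{sec3}
For $\lambda\in P_c$ and $\mu\in P^+$ we expand
\[
M_\lambda M_\mu=\sum_{\nu\in P_c}\mathrm c^{\nu,(c)}_{\lambda,\mu}(t)M_\nu\qquad\text{on }\mathcal P_c .
\]
For $\mu\in P_c$ the coefficients are the structure constants of the deformed fusion ring. To compute them we attach labels $u_k\in W$ to the walks of type $\omega=\mu$.

A \emph{labeled walk} from $\lambda$ begins with the choice of an element $w\in W_0$ that is longest in its coset $wW_{0;\mu}$. Let $z$ be the unique element of $W_\lambda$ with $z(\lambda+w\Delta_0)\subset A_c$, and put $(x_0,u_0):=(z\tau_\lambda w,zw)$. For $k=1,\dots,d$, the pair $(x_k,u_k)$ arises from $(x,u)=(x_{k-1},u_{k-1})$ by one of the following moves.
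\begin{itemize}
\item[$(A)$] If $xH_k$ is not a wall of $A_c$, keep $(x,u)$. The factor of this move is $1$.
\item[$(B)$] If $xH_k$ is the wall $a_j=0$, pass to $(xr_k,s_ju)$. The factor is $t_j^{1/2}$.
\item[$(C)$] In either case, choose $a\in R(u)$ with $a'=\pm\beta_k^\vee$ and pass to $(xr_k,us_a)$. The factor is $\sign(a')(1-t_a)t_a^{-1/2}$.
\end{itemize}
Different choices count as different labeled walks. All cells $x_k\Delta_k$ lie in $A_c$. The weight $\wt(\mathbf x,\mathbf u)$ is the product of the $d$ factors, multiplied by $(t_wt_z/\bar t_{u_d})^{1/2}$.

\begin{theorem}[Affine Littlewood-Richardson Rule]\label{LR}
For all $c\geq1$, $\lambda,\nu\in P_c$ and $\mu\in P^+$,
\[
\mathrm c^{\nu,(c)}_{\lambda,\mu}(t)=W_{0;\mu}(t)\sum\wt(\mathbf x,\mathbf u),
\]
where the sum is over the labeled walks of type $\mu$ from $\lambda$ with $x_d(\mu)=\nu$. Each weight is a monomial times the product of $\sign(a')(1-t_a)$ over the moves $(C)$. In particular, $\mathrm c^{\nu,(c)}_{\lambda,\mu}(t)\in W_{0;\mu}(t)\,\mathbb Z[t_\varphi,t_\vartheta]$.
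\end{theorem}

As long as the walk does not meet the wall $a_0=0$, its labels stay in $W_0$ and all signs are positive, as in \cite{sch,ram}. For an example with signs, take $\hat{\mathfrak g}$ of type $C_2^{(1)}$, $c=2$ and $\lambda=\mu=\nu=\varphi$. Four labeled walks contribute, with weights
\[
t_\vartheta(1-t_\varphi),\qquad t_\varphi(1-t_\vartheta)^2,\qquad(1-t_\varphi)(1-t_\vartheta)^2,\qquad-(1-t_\varphi).
\]
Hence $\mathrm c^{\varphi,(2)}_{\varphi,\varphi}(t)=(1+t_\varphi)(1-t_\vartheta)(t_\varphi-t_\vartheta)$.

Negative structure constants were known for twisted $\hat{\mathfrak g}$ at $t=0$ \cite[Remark 4.4]{dez}. For untwisted $\hat{\mathfrak g}$ the fusion coefficients at $t=0$ are nonnegative, so one might hope for a subtraction-free rule, at least with equal parameters. In general there is none.

\begin{theorem}[Negative Structure Constants]\label{neg}
If $R_0$ is not of type $A$, then some structure constant is negative at some level for suitable $t_\alpha\in(0,1)$. If $\hat{\mathfrak g}$ is untwisted and $R_0$ is of type $B_n$ $(n\geq3)$, $D_n$ $(n\geq4)$, $E_6$, $E_7$, $E_8$, $F_4$ or $G_2$, then at every sufficiently large even level there are $\lambda,\mu,\nu\in P_c$ such that, for $t_\alpha\equiv t$,
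\[
\mathrm c^{\nu,(c)}_{\lambda,\mu}(t)=-t+O(t^2).
\]
\end{theorem}

\begin{remark}
At $t=0$ the $M_\lambda$ become the Weyl characters $\chi_\lambda$, and all weights in Eq. \eqref{pieri:eq} are $0$ or $1$. The coefficient of $\chi_\kappa$ in the fusion product $E_\omega\chi_\lambda$ then counts the walks in Eq. \eqref{pieri:eq} that end at $\kappa$ and satisfy
\[
\ell(x'_{k-1})-\ell(x'_k)\in\{1,\ 1-2\deg y_{\beta_k}\}
\]
at each fold away from the walls of $A_c$. Here $\ell$ is the length in $W_0$. This is the edge condition of the quantum Bruhat graph \cite{bfp}, so Eq. \eqref{pieri:eq} can be seen as a $t$-deformation of the counts of level-restricted paths in crystal theory, cf. \cite{ss,lnsss}.
\end{remark}

\section{Exchange relation}\label{sec4}
The nodes are analytic in the parameters, and we will see that the weights in both rules are analytic too. We therefore assume from now on that $0<t_\alpha<1$.

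\subsection{Demazure-Lusztig operators}
For any $a=\alpha^\vee+m$ with $\alpha\in R_0$ and $m\in\mathbb Z$, the reflection $s_a$ acts on $\mathbb C[P]$ by $s_ae^\kappa=e^{s_a(\kappa)}$. Put
\begin{equation}\label{D}
D_a:=t_\alpha+\frac{1-t_\alpha e^\alpha}{1-e^\alpha}(s_a-1),\qquad
\hat D_a:=t_\alpha^{-1/2}D_a,\qquad \eta_a:=(1-t_\alpha)t_\alpha^{-1/2}.
\end{equation}
Then $D_ae^\kappa=t_\alpha e^\kappa$ if $a(\kappa)=0$, and $D_ae^\kappa=e^{s_a(\kappa)}$ if $a(\kappa)=1$. Direct computation gives the operator identities $(D_a-t_\alpha)(D_a+1)=0$ and $D_ae^\alpha=e^{-\alpha}D_a+(1-t_\alpha)(1+e^{-\alpha})$. They imply
\begin{equation}\label{rank1}
\hat D_a^2=1-\eta_a\hat D_a,\qquad \hat D_ae^\alpha\hat D_a=e^{-\alpha}+\eta_a\hat D_a .
\end{equation}
For $v\in W_0$, let $D_v$ be the product of the $D_{a_j}$ along a reduced expression of $v$. It is well known that
\begin{equation}\label{sym}
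M_\mu=\sum_{v\in W_0}D_ve^\mu ,
\end{equation}
see \cite[Section 5.5]{mac03} or \cite[Proposition 6.1]{dez}.

Fix $\xi\in\mathcal P_c$ and define a linear functional on $\mathbb C[P]$ by $f(g):=\sum_{w\in W_0}C(w\xi)g(w\xi)$. Clearly
\begin{equation}\label{f1}
f(e^\lambda g)=g(\xi)M_\lambda(\xi)\qquad(\lambda\in P^+,\ g\in\mathbb C[P]^{W_0}).
\end{equation}
The equations for the nodes enter only through the property
\begin{equation}\label{f2}
f\circ D_{a_j}=t_jf\qquad(0\leq j\leq n).
\end{equation}
This is the identity $T_j\phi_\xi=t_j\phi_\xi$ established in \cite[Propositions 6.1, 6.3]{dez}. Indeed, in the notation of that paper $\phi_\xi(\kappa)=f(e^\kappa)$, and $T_j$ is the transpose of $D_{a_j}$.

\subsection{The fold weights}
Left multiplication of $u$ by $s_j$ either adds $u^{-1}a_j$ to $R(u)$ or removes $-u^{-1}a_j$ from it. Hence
\begin{equation}\label{tbar}
t_{s_ju}=t_j^{\pm1}t_u,\qquad \bar t_{s_ju}=t_j^{\sign(u'^{-1}\alpha_j)}\,\bar t_u .
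\end{equation}

\begin{lemma}\label{series}
$i)$ If $a\in R(u)$, then $t_u/(t_at_{us_a})$ is the square of a monomial.

$ii)$ For $u\in W$ and $\beta\in R_0^+$,
\begin{equation}\label{Fseries}
F_\beta(u')=\sum_{b\in R,\ b'=\beta^\vee,\ ub<0}\eta_b\,(\bar t_u/\bar t_{us_b})^{1/2}.
\end{equation}
This is a geometric series with ratio $y_\beta$, and each term is $1-t_b$ times a monomial.

$iii)$ If $u'\beta=-\alpha_j$ with $0\leq j\leq n$, then $F_\beta(u')=(1-t_\beta)/(1-y_\beta)$.
\end{lemma}

\begin{proof}
$i)$ By the strong exchange condition, a word for $us_a$ is obtained from a reduced word for $u$ by deleting a letter conjugate to $s_a$. By the deletion condition, this word can be made reduced by deleting pairs of conjugate letters.

$ii)$ Let $\tau=\tau_{c\gamma}\in W$. By Eq. \eqref{tbar}, the ratio $\bar t_{u\tau}/\bar t_u$ does not depend on $u$. It thus equals $\bar t_\tau=\prod_{\alpha\in R_0^+}t_\alpha^{\langle\gamma,\hat\alpha\rangle}$. This is $t_j^2$ for $\gamma=m_{\alpha_j}\alpha_j$ ($j\geq1$), so it is $y_\beta^2$ for $\gamma=m_\beta\beta$. In particular, the terms of the series are unchanged under $(u,b)\mapsto(u\tau,\tau^{-1}b)$, and we may take $u=w\in W_0$.

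For $b=\beta^\vee-m_\beta rc$ we have $wb<0$ if and only if $r\geq[w\beta>0]$. Also $s_b=s_\beta\tau_{-rcm_\beta\beta}$, so $\bar t_{ws_b}=t_{ws_\beta}y_\beta^{-2r}$. Summation over $r$ gives Eq. \eqref{F}.

Next fix a term, and take $\gamma$ sufficiently deep in the dominant chamber. Then $\tau^{-1}b\in R(u\tau)$, and $\bar t$ agrees with $t$ at both $u\tau$ and $us_b\tau$. Part $i)$ now shows that the term is $1-t_b$ times a monomial.

$iii)$ The first term of the series has $ub=-a_j$, so $us_b=s_ju$. By Eq. \eqref{tbar} it equals $1-t_j$.
\end{proof}

\subsection{Generating polynomials}
Fix $\omega\in P^+$ and $\delta\in\{0,1\}$. For pairs $(x,u)\in\Sigma\times W$ with $x'=u'$, define $G_k(x,u)\in\mathbb C[P]$ by $G_d(x,u):=\bar t_u^{-1/2}e^{x(\omega)}$ and
\begin{equation}\label{rec}
G_{k-1}(x,u):=G_k(x,u)+\sum_{b\in R,\ b'=\beta_k^\vee}\eta_b\bigl([ub<0]-\delta[b<0]\bigr)G_k(xr_k,us_b).
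\end{equation}
For $\delta=1$ the sum is finite, and its terms are precisely the moves $(C)$. For $\delta=0$, Lemma \ref{series} shows inductively that the sum converges and that $G_k(x,u)=\bar t_u^{-1/2}g^{(k)}(x)$, where
\begin{equation}\label{rec0}
g^{(d)}(x)=e^{x(\omega)},\qquad g^{(k-1)}(x)=g^{(k)}(x)+F_{\beta_k}(x')\,g^{(k)}(xr_k).
\end{equation}
Thus $g^{(0)}(w)=g_w$ for $w\in W_0$. In both cases $G_k(\tau_\kappa x,u)=e^\kappa G_k(x,u)$.

\begin{proposition}[Exchange Relation]\label{exch}
Let $a=\alpha_j^\vee+m$ with $0\leq j\leq n$ and $m\in\mathbb Z$. If $0<a<1$ on the cell $x\Delta_k$, then
\[
\hat D_aG_k(x,u)=G_k(s_ax,s_ju).
\]
\end{proposition}

\begin{proof}
We use downward induction on $k$. For $k=d$ the cell is $x(\omega)-x'\Delta_+$. If $x'^{-1}\alpha_j>0$, the hypothesis forces $a(x(\omega))=1$. If $x'^{-1}\alpha_j<0$, it forces $a(x(\omega))=0$. In both cases the claim follows from Eq. \eqref{tbar}.

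Assume the claim for $k$, and let $0<a<1$ on $x\Delta_{k-1}=xr_k\Delta_k$. The induction hypothesis applies to every term of the sum in Eq. \eqref{rec}. The terms containing $\delta$ then cancel in the difference $\hat D_aG_{k-1}(x,u)-G_{k-1}(s_ax,s_ju)$, which becomes
\begin{multline}\label{diff}
\hat D_aG_k(x,u)-G_k(s_ax,s_ju)\\
+\sum_{b'=\beta_k^\vee}\eta_b\bigl([ub<0]-[s_jub<0]\bigr)G_k(s_axr_k,s_jus_b).
\end{multline}
The coefficient $[ub<0]-[s_jub<0]$ vanishes unless $ub=\pm a_j$. In that event it equals $\mp1$, and moreover $s_jus_b=u$ and $\eta_b=\eta_a$. There are three cases.

If $x'\beta_k\neq\pm\alpha_j$, the sum vanishes. The cell $x\Delta_k$ still lies in the strip $0<a<1$, so \eqref{diff} is zero by the induction hypothesis.

If $x'\beta_k=-\alpha_j$, then $xH_k$ is the hyperplane $a=0$, so $xr_k=s_ax$. Put $g:=G_k(xr_k,s_ju)$. By the induction hypothesis $\hat D_ag=G_k(x,u)$. Hence \eqref{diff} equals $(\hat D_a^2-1+\eta_a\hat D_a)g$.

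If $x'\beta_k=\alpha_j$, then $xH_k$ is the hyperplane $a=1$, so $s_axr_k=\tau_{-\alpha_j}x$. With the same definition of $g$ we get $\hat D_ag=e^{-\alpha_j}G_k(x,u)$ and $G_k(s_ax,s_ju)=e^{-\alpha_j}g$. Hence \eqref{diff} equals $(\hat D_ae^{\alpha_j}\hat D_a-e^{-\alpha_j}-\eta_a\hat D_a)g$.

The last two expressions vanish by Eq. \eqref{rank1}.
\end{proof}

Taking $a=a_j$ and using Eq. \eqref{f2}, we obtain
\begin{equation}\label{reflect}
f\bigl(G_k(s_jx,s_ju)\bigr)=t_j^{1/2}f\bigl(G_k(x,u)\bigr)\qquad\text{if $0<a_j<1$ on $x\Delta_k$}.
\end{equation}
So a walk that has just left the alcove can be reflected back into it, at the cost of a scalar factor.

\section{Proof of Theorems \ref{mult} and \ref{pieri} (Affine Pieri Rule)}\label{sec5}
In this section $\delta=0$. Let $0\leq j\leq n$. In each pair $\{w,s_j'w\}\subset W_0$ exactly one element, say $w$, has $0<\alpha_j^\vee<1$ on $w\Delta_0$. Then $w^{-1}\alpha_j\in w_\omega R_0^+$. This root is either positive with $\langle w\omega,\alpha_j\rangle>0$, or negative with $\langle w\omega,\alpha_j\rangle=0$. Proposition \ref{exch} and Eq. \eqref{tbar} give
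\begin{equation}\label{exch0}
D_{\alpha_j^\vee}\,g_w=\sigma g_{s_j'w},\qquad
\sigma=\begin{cases}1&\text{if }\langle w\omega,\alpha_j\rangle>0,\\ t_j&\text{if }\langle w\omega,\alpha_j\rangle=0.\end{cases}
\end{equation}

\subsection{Proof of Theorem \ref{mult}}
For $p\in V$, let $g_w[p]>0$ be the value of $g_w$ under $e^\kappa\mapsto e^{\langle\kappa,p\rangle}$. Suppose that $\zeta:=e^{\langle\alpha_j,p\rangle}<1$. By Eqs. \eqref{D}, \eqref{exch0} and the quadratic relation,
\begin{equation}\label{matrix}
\begin{pmatrix}g_w[s_j'p]\\ g_{s_j'w}[s_j'p]\end{pmatrix}
=\frac1{1-t_j\zeta}
\begin{pmatrix}1-t_j&\sigma(1-\zeta)\\ t_j\sigma^{-1}(1-\zeta)&(1-t_j)\zeta\end{pmatrix}
\begin{pmatrix}g_w[p]\\ g_{s_j'w}[p]\end{pmatrix}.
\end{equation}
Thus the vector $\mathbf g[p]:=(g_w[p])_{w\in W_0}$ satisfies $\mathbf g[s_j'p]=B_j(p)\mathbf g[p]$, where $B_j(p)$ consists of $2\times2$ blocks with positive entries. Let $U$ be the space of vectors whose $w$-th entry depends only on $w\omega$. The blocks with $\sigma=1$ are all equal, and the blocks with $\sigma=t_j$ have row sums $1$. Hence $B_j(p)$ preserves $U$.

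Up to a scalar there is just one linear relation among $\alpha_0,\dots,\alpha_n$, and all its coefficients are positive. So every regular $p$ admits a step $p\mapsto s_j'p$ with $\langle\alpha_j,p\rangle<0$. Each regular $W_0$-orbit therefore contains a cycle of such steps. A step adds a positive multiple of $\alpha_j$, so the cycle involves every $j$.

Let $p$ lie on the cycle, and let $B$ be the product of the matrices $B_j$ around it. The matrix $B$ is nonnegative. Its entries at $(w,s_j'w)$ are positive for all $w$ and $j$, so it is irreducible. It fixes the positive vector $\mathbf g[p]$. It also preserves the cone of nonnegative vectors in $U$, and so has an eigenvector in this cone. By the Perron-Frobenius theorem the two vectors are proportional, whence $\mathbf g[p]\in U$.

Now let $h:=g_w-g_{\tilde w}$ with $w\omega=\tilde w\omega$. We have shown that $h$ vanishes at some point of each regular orbit. Therefore $\prod_{v\in W_0}vh=0$, and so $h=0$.

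We may thus write $g_\nu$ for $g_w$, where $\nu=w\omega$. By Eq. \eqref{exch0}, $E_\omega$ is the sum of the terms $(1+D_{\alpha_j^\vee})g_\nu$ with $\langle\nu,\alpha_j\rangle>0$ and the terms $g_\nu$ with $\langle\nu,\alpha_j\rangle=0$. All of these are annihilated by $D_{\alpha_j^\vee}-t_j$. By Eq. \eqref{D} it follows that $E_\omega$ is $W_0$-invariant.

The walks without folds contribute $\mathrm m_\omega$. Any other walk joins $0$ to its endpoint $\kappa$ with fewer than $d(\omega)$ crossings, so $d(\kappa)<d(\omega)$. The basis property follows by induction on $d$. \qed

\subsection{Proof of Theorem \ref{pieri}}
By Eq. \eqref{f1} we have $E_\omega(\xi)M_\lambda(\xi)=\sum_{\nu\in W_0\omega}f(e^\lambda g_\nu)$. If $a_j(\lambda)=0$, then $D_{a_j}e^\lambda=e^\lambda D_{\alpha_j^\vee}$ as operators. If also $\langle\nu,\alpha_j\rangle>0$, then Eqs. \eqref{f2} and \eqref{exch0} give
\[
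f(e^\lambda g_{s_j'\nu})=t_jf(e^\lambda g_\nu).
\]
The group $W_\lambda$ is generated by these $s_j$, and each of its orbits in $W_0\omega$ (under the linear action) contains exactly one inward $\nu$. Summing over the shortest representatives of $W_\lambda/W_{\lambda,\nu}$, we find
\[
E_\omega(\xi)M_\lambda(\xi)=\sum_{\nu\text{ inward}}V_{\lambda,\nu}(t)f(e^\lambda g_\nu).
\]
Here $e^\lambda g_\nu=g^{(0)}(x_0)$, where $x_0$ is the common initial element of the walks in $\Gamma(\lambda,\nu)$.

We now expand by means of Eq. \eqref{rec0}. Suppose $x\Delta_{k-1}\subset A_c$. If $xH_k$ is not a wall of $A_c$, then both $x\Delta_k$ and $xr_k\Delta_k$ lie in $A_c$, and the two terms carry the weights stated in the theorem. If $xH_k$ is the wall $a_j=0$, then $x'\beta_k=-\alpha_j$ and $x=s_jxr_k$. Eqs. \eqref{reflect} and \eqref{tbar} then give $f(g^{(k)}(x))=t_jf(g^{(k)}(xr_k))$. Hence, by Lemma \ref{series} $iii)$,
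\[
f(g^{(k-1)}(x))=\bigl(t_j+F_{\beta_k}(x')\bigr)f(g^{(k)}(xr_k))
=\frac{1-t_{\beta_k}y_{\beta_k}}{1-y_{\beta_k}}\,f(g^{(k)}(xr_k)).
\]
After $d$ steps we have $x_d\Delta_d\subset A_c$. So $x_d(\omega)\in P_c$ and $f(g^{(d)}(x_d))=M_{x_d(\omega)}(\xi)$. \qed

\section{Proof of Theorem \ref{LR} (Affine Littlewood-Richardson Rule)}\label{sec6}
Now take $\delta=1$ and $\omega=\mu$. The roots in $R(w_\mu)$ are orthogonal to $\mu$, whereas the $\beta_k$ are not. So no move $(C)$ is available from the pair $(w_\mu,w_\mu)$, and $G_0(w_\mu,w_\mu)=t_{w_\mu}^{-1/2}e^\mu$.

For $v\in W_0$, the cell $vw_\mu\Delta_0=v\Delta_+$ lies in the strip $0<a_j<1$ whenever $j\geq1$ and $\ell(s_jv)>\ell(v)$. Applying Proposition \ref{exch} along a reduced expression, we get
\[
D_ve^\mu=(t_vt_{w_\mu})^{1/2}G_0(vw_\mu,vw_\mu).
\]
Since $D_ve^\mu=t_ve^\mu$ for $v\in W_{0;\mu}$, the sum \eqref{sym} is $W_{0;\mu}(t)$ times the sum over the shortest coset representatives $v$. With Eq. \eqref{f1} this gives
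\[
M_\lambda(\xi)M_\mu(\xi)=W_{0;\mu}(t)\sum_wt_w^{1/2}f\bigl(G_0(\tau_\lambda w,w)\bigr),
\]
where $w=vw_\mu$ runs over the longest coset representatives.

Let $z$ and $(x_0,u_0)$ be as in Section \ref{sec3}, and apply the letters of a reduced expression of $z^{-1}$ to $(x_0,u_0)$ one at a time. Each letter $s_j$ has $a_j(\lambda)=0$. It acts on a cell that has $\lambda$ in its closure and lies on the positive side of $a_j$, hence in the strip $0<a_j<1$. By Eq. \eqref{reflect},
\[
f\bigl(G_0(\tau_\lambda w,w)\bigr)=t_z^{1/2}f\bigl(G_0(x_0,u_0)\bigr).
\]

Next we expand $f(G_{k-1}(x,u))$, for $x\Delta_{k-1}\subset A_c$, by Eq. \eqref{rec}. The sum over $b$ produces the moves $(C)$. The remaining term $f(G_k(x,u))$ is the move $(A)$, unless $xH_k$ is a wall $a_j=0$. In that case it equals $t_j^{1/2}f(G_k(xr_k,s_ju))$ by Eq. \eqref{reflect}, which is the move $(B)$. Finally, $f(G_d(x_d,u_d))=\bar t_{u_d}^{-1/2}M_{x_d(\mu)}(\xi)$. This proves the formula.

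After removal of the factors $\sign(a')(1-t_a)$, the square of the weight can be written as
\[
\frac{t_wt_z}{t_{u_0}}\cdot\prod_{(B)}\frac{t_jt_{u_{k-1}}}{t_{u_k}}\cdot\prod_{(C)}\frac{t_{u_{k-1}}}{t_at_{u_k}}\cdot\frac{t_{u_d}}{\bar t_{u_d}} .
\]
Each fraction is the square of a monomial. For the first two kinds this follows from Eq. \eqref{tbar}, for the third from Lemma \ref{series} $i)$, and for the last from the definition of $\bar t$. \qed

\section{Proof of Theorem \ref{neg} (Negative Structure Constants)}\label{sec7}
For twisted $\hat{\mathfrak g}$, some structure constant equals $-1$ at $t=0$ \cite[Remark 4.4]{dez}, and it remains negative for small $t>0$. So let $\hat{\mathfrak g}$ be untwisted.

For a root subsystem $S\subset R_0$, let $M^S_\kappa$ be given by Eq. \eqref{M} with the Weyl group of $S$ and the positive roots $S^+=S\cap R_0^+$. Here $\kappa\in P$ is dominant for $S$. By triangularity there is a unique finite expansion
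\begin{equation}\label{branch}
M_\mu=\sum_\kappa b_\kappa(t)M^S_\kappa .
\end{equation}

\begin{lemma}\label{local}
Fix $\mu\in P^+$ and $p\in V$, and let $S=\{\alpha\in R_0\mid\langle p,\hat\alpha\rangle\in\mathbb Z\}$. For $c$ sufficiently large with $cp\in P$, let $\lambda$ be the point of $P_c$ in the $W$-orbit of $cp$. Then each nonzero $W_\lambda(t)b_\kappa(t)$ is a structure constant $\mathrm c^{\nu,(c)}_{\lambda,\mu}(t)$.
\end{lemma}

\begin{proof}
Choose $u\in W$ such that $u(cp)=\lambda$ and $u'S^+$ has the simple roots $\alpha_j$ with $a_j(\lambda)=0$. Apply $u'$ to Eq. \eqref{branch}. By Eq. \eqref{sym} for the subsystem $u'S$ and Eq. \eqref{f2},
\[
f(e^\lambda\,u'M^S_\kappa)=W_\lambda(t)f(e^{\lambda+u'\kappa}).
\]
As $\lambda/c$ does not depend on $c$, the finitely many weights $\nu=\lambda+u'\kappa$ lie in $P_c$ for large $c$. Now use Eq. \eqref{f1}.
\end{proof}

\begin{lemma}\label{levi}
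Let $L\subset R_0$ be a standard parabolic subsystem. If $M^{S\cap L}_\kappa$ occurs in $M^L_\mu$, then its coefficient equals $b_\kappa(t)$ times a positive factor of the form $1+O(t)$.
\end{lemma}

\begin{proof}
Choose a dominant $h$ with $L=R_0\cap h^\perp$, and give $e^\kappa$ the degree $\langle h,\kappa\rangle$. In Eq. \eqref{M} write $w=w_1v$, with $w_1$ in the Weyl group $W_L$ of $L$ and $v$ shortest in $W_Lv$. When expanded in decreasing degree, the factors of $wC$ belonging to roots outside $L$ have a product with leading term $t_v$. Moreover, $\langle h,v\mu\rangle$ is maximal only if $v\mu=\mu$. So the top-degree part of $M_\mu$ is $(\sum_{v\mu=\mu}t_v)M_\mu^L$.

In the same way, the top-degree part of $M^S_\kappa$ is $M^{S\cap L}_\kappa$ times a positive factor $1+O(t)$. These parts are linearly independent. The lemma follows by comparing top-degree parts in Eq. \eqref{branch}.
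\end{proof}

\subsection{Type $C_n$, $n\geq2$}
In standard coordinates take $p=e_n$, and let $L$ be of type $C_2$. Then $S\cap L$ consists of the long roots of $L$. In type $C_2$, Eq. \eqref{sym} gives
\[
\frac{M_{(2,0)}}{1+t_\varphi}=\sum_{i=1}^2(e^{2e_i}+e^{-2e_i}+1-t_\varphi)+(1-t_\vartheta)\mathrm m_{(1,1)}+(1-t_\vartheta)(t_\varphi-t_\vartheta).
\]
The two summands indexed by $i$, the orbit sum $\mathrm m_{(1,1)}$ and the constant $1$ are positive multiples of spherical functions of the long roots. By the two lemmas, a structure constant is negative whenever $t_\varphi<t_\vartheta$.

\subsection{The remaining types}
Let $t_\alpha\equiv t$, and define $p$ by $\langle p,\hat\alpha_j\rangle=\frac12$ for $1\leq j\leq n$. Then $cp\in P$ for even $c$, and $S$ consists of the roots of even height. Each of the listed root systems has a standard parabolic subsystem of type $G_2$, $B_3$ or $D_4$. By the two lemmas, it suffices to find a coefficient $b_\kappa(t)=-t+O(t^2)$ when $R_0$ is one of these three.

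In these cases $S^+$ consists of $n$ mutually orthogonal roots. The corresponding subalgebra $\mathfrak k\cong\mathfrak{sl}(2)^n$ of the simple Lie algebra $\mathfrak g$ is the fixed algebra of an involution. Since $\dim\mathfrak k=3n=|R_0^+|$, the involution belongs to the split real form. Let $K$ be its fixed group in the simply connected group of $\mathfrak g$, and let $T_2\subset K$ be the $2$-torsion subgroup of a split maximal torus. The characters of $T_2$ are labeled by $P/2P$. The $T_2$-module $\mathfrak k$ is the sum of the characters $\alpha\in R_0^+$. None of these is trivial, because in our three types no root lies in $2P$.

For a finite-dimensional $K$-module $Z$ put $N(\mu,Z):=\dim\operatorname{Hom}_{\mathfrak k}(V_\mu,Z)$, where $V_\mu$ is the irreducible $\mathfrak g$-module of highest weight $\mu$. Kostant's branching law \cite[Theorem 0.1]{kos} says that $N(\mu,Z)$ is the dimension of the common kernel in $Z$ of the operators
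\[
(z_j-\mu_j)(z_j-\mu_j+2)\cdots(z_j+\mu_j),\qquad\mu_j:=\langle\mu,\alpha_j^\vee\rangle\quad(1\leq j\leq n).
\]
Here $z_j\in\mathfrak k$ is conjugate to the simple coroot $h_j$ of the split torus inside the $j$-th simple $\mathfrak{sl}(2)$. In particular, the elements $\exp(\pi iz_j)=\exp(\pi ih_j)$ generate $T_2$. Once all $\mu_j$ are large compared with $Z$, only the parities of the eigenvalues of the $z_j$ matter. Then $N(\mu,Z)$ is the multiplicity of the character $\mu$ of $T_2$ in $Z$.

Let $Z_\kappa$ be the irreducible $K$-module of highest weight $\kappa$. Fix $\beta\in S^+$, and take $\mu\in2P$ with all $\mu_j$ large. We have $Z_\beta\subset\mathfrak k$ and
\[
Z_\beta\otimes\mathfrak k=Z_0\oplus Z_\beta\oplus\bigoplus_{\gamma\in S^+}Z_{\beta+\gamma}.
\]
Hence $N(\mu,Z_\beta)=0$ and
\begin{equation}\label{count}
\sum_{\alpha\in R_0^+}N(\mu-\alpha,Z_\beta)=N(\mu,Z_\beta\otimes\mathfrak k)=1+\sum_{\gamma\in S^+}N(\mu,Z_{\beta+\gamma}).
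\end{equation}

By Eq. \eqref{M} and Weyl's character formula, $M_\mu=\chi_\mu-t\sum_{\alpha\in R_0^+}\chi_{\mu-\alpha}+O(t^2)$. Inverting the same expansion for $S$ gives the coefficient of $M^S_\beta$ in the character of $Z_\kappa$. It is $1+O(t)$ if $\kappa=\beta$, it is $t+O(t^2)$ if $\kappa\in\beta+S^+$, and it is $O(t^2)$ otherwise. Therefore, by Eq. \eqref{count},
\[
b_\beta(t)=t\Bigl(\sum_{\gamma\in S^+}N(\mu,Z_{\beta+\gamma})-\sum_{\alpha\in R_0^+}N(\mu-\alpha,Z_\beta)\Bigr)+O(t^2)=-t+O(t^2).
\]
This completes the proof. \qed

\section{The rules revisited in type $\widehat{BC}_n$}\label{sec8}
We finally turn to the hyperoctahedral Hall-Littlewood polynomials at the nodes of \cite{dez18}. These depend on five parameters $q,a_\pm,\hat a_\pm\in(-1,1)$. The deformed fusion rings of \cite{d20} are built on the case $\hat a_\pm=0$.

Keep $R$, $W$ and $A_c$ of type $C_n^{(1)}$. Thus $P=\mathbb Z^n$, $a_0(p)=c-p_1$ and $a_n(p)=p_n$. Put $t_j:=q$ for $0<j<n$, and define $t_0,\theta_0,t_n,\theta_n$ by
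\begin{align*}
\pi_0(z)&:=(1-a_+z)(1-\hat a_+z)=1+\theta_0z-t_0z^2,\\
\pi_n(z)&:=(1-a_-z)(1-\hat a_-z)=1+\theta_nz-t_nz^2 .
\end{align*}
For $a\in Wa_j$ let $t_a:=t_j$, and let $\theta_a:=\theta_j$ if $j\in\{0,n\}$. In the definition of $C$, replace the numerator $1-t_\alpha e^{-\alpha}$ by $\pi_n(e^{-\alpha/2})$ for each long root $\alpha$.

By \cite[Section 3]{dez18} (with $m=c$), there are $|P_c|$ nodes with $\pi>\xi_1>\dots>\xi_n>0$. They are analytic in the five parameters. With $z_j=e^{i\xi_j}$ they satisfy
\begin{equation}\label{bethe}
z_j^{2(c+n+1)}=\frac{\pi_0(z_j)\pi_n(z_j)}{\pi_0(z_j^{-1})\pi_n(z_j^{-1})}
\prod_{k\neq j}\frac{(1-qz_jz_k)(1-qz_jz_k^{-1})}{(1-qz_j^{-1}z_k)(1-qz_j^{-1}z_k^{-1})} .
\end{equation}

We subdivide the cells by the \emph{half-integral} hyperplanes $p_i\in\frac12+\mathbb Z$, so that $\Delta_+=\{\frac12>p_1>\dots>p_n>0\}$. Walks are defined as before. Their weights change as follows.
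\begin{itemize}
\item If $H_k$ is half-integral, then at step $k$ the factors $1-t_a$ in move $(C)$ and $1-t_b$ in $\eta_b$ are replaced by $\theta_a$ and $\theta_b$.
\item The weight $F_{\beta_k}$ at step $k$ is defined by the series \eqref{Fseries}.
\item In the Pieri rule, a fold at the wall $a_j=0$ has weight $t_j+F_{\beta_k}(x'_{k-1})$.
\end{itemize}

\begin{theorem}[Type $\widehat{BC}_n$]\label{BC}
With these conventions, Theorems \ref{mult}, \ref{pieri} and \ref{LR} hold for all $c\geq1$ and $q,a_\pm,\hat a_\pm\in(-1,1)$. The structure constants lie in $\mathbb Z[q,t_0,t_n,\theta_0,\theta_n]$, and the weights in the Pieri rule are nonnegative when these five quantities are.
\end{theorem}

\begin{proof}
Eq. \eqref{tbar} and Lemma \ref{series} $i)$ only require that $t_a$ be $W$-invariant. In the formula for $\bar t_\tau$, and hence in $y_\beta$, one must read $t_\alpha=(t_0t_n)^{1/2}$ for long $\alpha$. For long $\beta$, the series \eqref{Fseries} then splits into two geometric series with ratio $y_\beta^2$. As before, each term is $1-t_b$ or $\theta_b$ times a monomial. So all weights are analytic in the five parameters, and it suffices to work in the open region where $0<t_j<1$ and $\theta_0,\theta_n>0$.

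For $a\in\alpha_j^\vee+\mathbb Z$ with $j\in\{0,n\}$, we replace the operator in Eq. \eqref{D} by
\[
D_a:=t_j+\frac{\pi_j(e^{\alpha_j/2})}{1-e^{\alpha_j}}(s_a-1),\qquad \hat D_a:=t_j^{-1/2}D_a .
\]
The quadratic relation and Eq. \eqref{sym} remain valid \cite[Sections 4.3, 5.5]{mac03}. Three other points need checking.

First, consider Eq. \eqref{f2}. Write $D_{a_j}-t_j=\rho_j(s_j-1)$ and $K_j:=C\rho_j$, and pair the terms $w$ and $s_j'w$ in $f$. For $j>0$ they cancel because $K_j$ is $s_j$-invariant. For $j=0$ they cancel if $K_0(s_0'\xi)=z_1^{2c}K_0(\xi)$ holds along the $W_0$-orbit of the node. This condition is Eq. \eqref{bethe}.

Second, for $j\in\{0,n\}$, Proposition \ref{exch} holds with the strip $0<a<\frac12$. At $k=d$ only the case $a(x(\omega))=0$ occurs. The first two cases of the induction step are unchanged. In the third case, $xH_k$ is the half-integral hyperplane $a=\frac12$, and $s_axr_k=\tau_{-\alpha_j/2}x$. The required identity is now
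\[
\hat D_ae^{\alpha_j/2}\hat D_a=e^{-\alpha_j/2}+\theta_jt_j^{-1/2}\hat D_a .
\]
It follows from $D_ae^{\alpha_j/2}=e^{-\alpha_j/2}(D_a+1-t_j)+\theta_j$ and the quadratic relation. In Sections \ref{sec5} and \ref{sec6} the proposition is applied only to cells whose closure meets the hyperplane $a=0$, and these cells lie in the narrower strip.

Third, for $j\in\{0,n\}$ one must add $\theta_j\zeta^{1/2}$ to the denominator and to both diagonal entries in Eq. \eqref{matrix}. The entries stay positive, and the row sums for $\sigma=t_j$ stay equal to $1$.

The rest of Sections \ref{sec5} and \ref{sec6}, and Remark \ref{basis}, apply without change, the weight at a wall being left in the form $t_j+F_{\beta_k}(x')$.
\end{proof}

\end{document}
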